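\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\dbE}{\mathbb{E}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\us}{\underline{s}}
\newcommand{\os}{\overline{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Mean field game among principals: a direct proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu, Ren and Yang on the existence of a mean field equilibrium among principals who compete for a switching agent. Describing a contract by the law of its two driving paths makes the strategy set independent of the population. The equilibrium then follows from Ky Fan's inequality and one a priori bound, obtained by letting a principal stop paying the wage. Two separate complements treat subquadratic costs and nonconvex volatility constraints, which the statement allows but the original argument does not fully cover.
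\end{abstract}

\section{Introduction}

In a principal-agent problem, an employer designs a contract for a worker whose effort she cannot observe. The continuous-time theory begins with Holmstr\"om and Milgrom \cite{HM87}. Sannikov \cite{San08} used the agent's continuation value as a state variable, and Cvitani\'c, Possama\"i and Touzi \cite{CPT18} developed this idea into a general reduction to stochastic control. For several principals, see \cite{MR18} on common agency and \cite{BHM26} on exclusive hiring in a static model.

Hu, Ren and Yang \cite{HRY23} let the agent change employer at a controlled intensity. With a continuum of principals, each one steers the continuation value
\[
 dY_t=-\Big(\int c^*(y-Y_t)\,p_t(dy)+\theta_t\Big)dt+\eta_t\,dW_t
\]
through a wage $\theta$ and a volatility $\eta\in\Sigma$, where $p_t$ is the distribution of her competitors' values. Their main theorem asserts that this game has an equilibrium. The proof, the only one we know of, is an outline referring to Lacker \cite{Lac15}. It involves relaxed controls, controlled martingale problems, continuity of set-valued maps, Kakutani's theorem for truncated games, a limit in the truncation, and a measurable selection. We replace these steps by two observations.
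\begin{itemize}
\item The state $Y$ is a continuous function of the paths $X=Y_0+\int\eta\,dW$ and $\Theta=\int\theta\,dt$. The admissible laws of $(X,\Theta)$ form a convex set which does not depend on $p$, and the cost is affine on it. So Ky Fan's inequality applies on each compact convex part of this set.
\item A principal may stop paying when $Y$ meets the deterministic trajectory that ends at $0$. This deviation bounds the equilibrium wage, and shows that one large compact part suffices.
\end{itemize}
The first observation combines Tanaka's pathwise treatment of McKean--Vlasov equations \cite{Tan84,CDFM20} with Mas-Colell's distributional equilibria \cite{MC84}. Averboukh \cite{Ave13} similarly uses laws of controls in first-order games. The second observation uses the monotonicity of $c^*$. Some such input is needed: here the running and terminal costs have the same growth exponent $q$, a case excluded by Assumption (A.5) of \cite{Lac15}.

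These observations prove the theorem when $q\ge2$ and $\Sigma^2:=\{\sigma^2:\sigma\in\Sigma\}$ is an interval. The argument in \cite{HRY23} meets the same two restrictions. The set asserted there to be convex is so only if $\Sigma^2$ is an interval, and the wage is shown to lie in $L^q$, whereas admissibility asks for square integrability in time. As the statement carries neither restriction, we remove both. Removing the one on $\Sigma$ takes more work than the main argument, and uses Borkar's idea \cite{Bor91} of studying extreme points among flows of marginals.

Section \ref{sec:game} states the theorem. Section \ref{sec:exist} contains the short proof and does not depend on Section \ref{sec:compl}, which treats the remaining cases. No result of \cite{HRY23} or \cite{Lac15} is used.

\section{Mean field game: formulation}\label{sec:game}

Fix $T>0$ and nonempty compact sets $K\subset[R,\infty)$ and $\Sigma\subset\dbR$, where $R$ is the agent's reservation value. Write $\|x\|_t:=\sup_{r\le t}|x_r|$ and $\|x\|:=\|x\|_T$. ``Adapted'' means progressively measurable up to null sets.

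\begin{assumption}\label{ass}
The function $c^*$ is nondecreasing and Lipschitz, and $a^*$ is nonnegative, bounded and Lipschitz. The function $U$ is convex, and for some $q>1$ and $0<\kappa<\kappa'$,
\[
 \kappa(|x|^q-1)\le U(x)\le\kappa'(|x|^q+1),\qquad x\in\dbR .
\]
\end{assumption}

Let $(W,Y)$ be the canonical process on $\overline\Omega:=C([0,T];\dbR^2)$. For a law $p$ on $\overline\Omega$ with $\dbE^p\|Y\|<\infty$, let $p_t$ be the law of $Y_t$, and set
\begin{equation}\label{eq:coef}
 b^p(t,y):=\int c^*(y'-y)\,p_t(dy'),\qquad \alpha^p(t,y):=\int a^*(y'-y)\,p_t(dy').
\end{equation}
A pair $(\dbP,\theta)$ belongs to the set $\cW(p)$ of admissible contracts if, under $\dbP$, $W$ is a Brownian motion in the canonical filtration, $\theta$ is adapted with $\dbE^\dbP[(\int_0^T\theta_t^2dt)^{1/2}]<\infty$, and
\[
 dY_t=-\big(b^p(t,Y_t)+\theta_t\big)dt+\eta_t\,dW_t,\qquad Y_0\in K,
\]
for some adapted $\Sigma$-valued $\eta$. With $\alpha_t:=\alpha^p(t,Y_t)$ and $\beta_t:=\exp(-\int_0^t\alpha_rdr)$, the reward is
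\[
 J(\dbP,\theta;p):=\dbE^\dbP\Big[\int_0^T\beta_t\big(\alpha_tW_t-U(\theta_t)+1\big)dt+\beta_T\big(W_T-U(Y_T)\big)\Big].
\]
The terms in $W$ add up to $\int_0^T\beta_tdW_t$, which has mean zero. Hence
\begin{equation}\label{eq:cost}
 J=-\dbE^\dbP[\Gamma],\qquad \Gamma:=\int_0^T\beta_t\big(U(\theta_t)-1\big)dt+\beta_TU(Y_T).
\end{equation}

\begin{theorem}\label{thm}
Under Assumption \ref{ass}, there exist a law $p$ and a process $\widehat\theta$ such that $(p,\widehat\theta)\in\cW(p)$ and
\[
 J(p,\widehat\theta;p)\ge J(\dbP,\theta;p)\qquad\text{for all }(\dbP,\theta)\in\cW(p).
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item This is \cite[Theorem 4.3]{HRY23}, where $p$ is written $\dbP^{\widehat\lambda,\widehat\eta}$ and $\widehat\lambda$ is the law of $Y_0$. We read the $\arg\min$ printed there as $\arg\max$, in line with the rest of that paper. There $c^*(y)=\sup_{a\ge0}\{ay-c(a)\}$ and the maximizer $a^*(y)$ lies in a compact set, so their hypotheses imply ours.
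\item The sign $\kappa>0$ is implicit in \cite{HRY23} and cannot be dropped. Take $U\equiv2$, $c^*(y)=\log(1+e^y)$ and $a^*=(c^*)'$. Every contract has $\beta_t>e^{-t}$ for $t>0$, while $\theta\equiv n$ gives $\beta_t\to e^{-t}$ as $n\to\infty$. By \eqref{eq:cost}, no contract is optimal.
\end{itemize}
\end{remark}

\section{Mean field game: existence}\label{sec:exist}

In this section, constants $C$ depend only on the data of Section \ref{sec:game}. Note that $b^p$ and $\alpha^p$ are $C$-Lipschitz in $y$, and that $1/C\le\beta\le1$, whatever $p$ is.

\subsection{Contracts as laws of driving paths}

Let $(X,\Theta)$ be the canonical process on a second copy $\Omega$ of $C([0,T];\dbR^2)$, with filtration $(\cF_t)$. Set $\cE:=\int_0^T|\theta_t|^qdt$ if $\Theta=\int_0^\cdot\theta_tdt$, and $\cE:=\infty$ if $\Theta$ is not of this form. Put $\us:=\min\Sigma^2$ and $\os:=\max\Sigma^2$. A \emph{driver} is a law $\nu$ on $\Omega$ under which
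\[
 X\text{ is a martingale},\qquad X_0\in K,\qquad d\langle X\rangle_t=s_tdt\ \text{ with } s_t\in[\us,\os],\qquad \dbE^\nu\cE<\infty .
\]
Let $\cA$ be the set of drivers, and $\cA_N:=\{\nu\in\cA:\dbE^\nu\cE\le N\}$, with the weak topology.

Given $\mu\in\cA$, Picard iteration in $L^1(\mu;C([0,T]))$ yields a unique solution of
\begin{equation}\label{eq:MKV}
 Y_t(\omega)=X_t(\omega)-\Theta_t(\omega)-\int_0^t\!\!\int c^*\big(Y_r(\omega')-Y_r(\omega)\big)\mu(d\omega')\,dr .
\end{equation}
Its marginals define $b^\mu$ and $\alpha^\mu$ by \eqref{eq:coef}. For every $\omega\in\Omega$, let $Y^\mu(\omega)$ solve the ordinary equation
\[
 Y_t=X_t-\Theta_t-\int_0^tb^\mu(r,Y_r)\,dr .
\]
Let $\Gamma^\mu(\omega)$ be the resulting cost \eqref{eq:cost}, with $\Gamma^\mu:=\infty$ when $\cE=\infty$. The cost of playing $\nu$ against the population $\mu$ is
\[
 I(\mu,\nu):=\dbE^\nu[\Gamma^\mu].
\]
It is affine in $\nu$. By Gr\"onwall's inequality, there are constants $C_N$ such that
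\begin{equation}\label{eq:growth}
 \cE/C-C\le\Gamma^\mu\le C_N(1+\|X\|^q+\cE),\qquad\mu\in\cA_N .
\end{equation}
We call $\mu\in\cA$ an \emph{equilibrium driver} if it minimizes $I(\mu,\cdot)$ over $\cA$.

\begin{proposition}\label{prop:eq}
There exists an equilibrium driver.
\end{proposition}

We prepare the proof with two lemmas.

\begin{lemma}\label{lem:compact}
For $N>0$, the set $\cA_N$ is nonempty, convex and compact. On $\cA_N\times\cA_N$, the function $I$ is lower semicontinuous, and it is continuous in its first variable.
\end{lemma}

\begin{proof}
The set contains the law of $(x+\sigma W,0)$ for $x\in K$ and $\sigma\in\Sigma$. The conditions on the increments of $X$ amount to
\begin{equation}\label{eq:linear}
 \dbE[\varphi(X_t-X_r)]=0,\qquad \us(t-r)\dbE\varphi\le\dbE[\varphi(X_t-X_r)^2]\le\os(t-r)\dbE\varphi,
\end{equation}
for all $r<t$ and all bounded continuous $\cF_r$-measurable $\varphi\ge0$. They are linear in the law, so $\cA$ and $\cA_N$ are convex. By the BDG inequality, the laws of $X$ are tight and each moment of $\|X\|$ is bounded on $\cA$. Thus \eqref{eq:linear} passes to weak limits. Since $\cE$ has compact sublevel sets in the variable $\Theta$, the set $\cA_N$ is compact. The $q$-th moments being bounded, its topology is that of the Wasserstein distance $d_1$.

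Coupling $\mu$ and $\mu'$ in \eqref{eq:MKV} and applying Gr\"onwall's inequality gives
\[
 \sup|b^\mu-b^{\mu'}|+\sup|\alpha^\mu-\alpha^{\mu'}|\le Cd_1(\mu,\mu').
\]
So the paths $Y$ and $\beta$ depend continuously on $(\mu,\omega)$. By \eqref{eq:growth} and dominated convergence, $I(\cdot,\nu)$ is continuous.

Now let $(\mu_n,\omega_n)\to(\mu,\omega)$. Then $\beta^n\ge(1-o(1))\beta$ uniformly in time. The functional $\Theta\mapsto\int_0^T\beta_t(U(\theta_t)+\kappa)dt$ is nonnegative, and is lower semicontinuous by convexity and weak compactness in $L^q$. Hence $\Gamma^\mu(\omega)$ is jointly lower semicontinuous. It is bounded below, so $I$ is lower semicontinuous too.
\end{proof}

\subsection{A priori bound: stopping the wage}

\begin{lemma}\label{lem:bound}
There is a constant $C_0$, independent of $N$, such that $\dbE^\mu\cE\le C_0$ whenever $\mu\in\cA_N$ minimizes $I(\mu,\cdot)$ over $\cA_N$.
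\end{lemma}

\begin{proof}
We work under $\mu$. Let $z$ solve $\dot z_t=-b^\mu(t,z_t)$ with $z_T=0$, and put $\Delta:=Y^\mu-z$. For any stopping time $\tau\le T$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:gron}
 \sup_{t\ge\tau}|\Delta_t|\le C\Big(|\Delta_\tau|+\sup_{t\ge\tau}|X_t-X_\tau|+\int_\tau^T|\theta_t|dt\Big).
\end{equation}
Suppose that the principal pays nothing after $\tau$. The law of $(X,\Theta_{\cdot\wedge\tau})$ is still in $\cA_N$, and nothing changes before $\tau$. Since $z_T=0$, the new terminal state is bounded by the right side of \eqref{eq:gron} without the integral. On $\{\tau<T\}$, the new cost after $\tau$ therefore has conditional mean at most $C(1+|\Delta_\tau|^q)$, while the old one is at least $\int_\tau^T|\theta_t|^qdt/C-C$. By optimality,
\begin{equation}\label{eq:stop}
 \dbE\int_\tau^T|\theta_t|^qdt\le C\,\dbE\big[(1+|\Delta_\tau|^q)\one_{\{\tau<T\}}\big].
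\end{equation}
Taking $\tau=0$, we see that it suffices to bound
\[
 z_0=\int_0^Tb^\mu(t,z_t)\,dt=\int_0^T\dbE[c^*(\Delta_t)]\,dt .
\]
Take $\tau:=\inf\{t:\Delta_t=0\}\wedge T$. By \eqref{eq:stop} and \eqref{eq:gron}, $\dbE[\one_{\{\tau<T\}}\sup_{t\ge\tau}|\Delta_t|]\le C$. If $z_0>\max K$, then $\Delta\le0$ up to time $\tau$, so $\dbE\Delta_t^+\le C$. Since $c^*(x)\le c^*(0)+Cx^+$, we get $z_0\le C$. If $z_0<\min K$, then likewise $\dbE\Delta_t^-\le C$, and $c^*(x)\ge c^*(0)-Cx^-$ gives $z_0\ge-C$. In all cases $|z_0|\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eq}]
We use Ky Fan's inequality \cite{Fan72}. It concerns a real function $f(\mu,\nu)$ on the square of a nonempty compact convex subset of a Hausdorff topological vector space. If $f$ is lower semicontinuous in $\mu$, concave in $\nu$ and zero on the diagonal, then $f(\mu,\cdot)\le0$ for some $\mu$.

By Lemma \ref{lem:compact}, this applies to $f(\mu,\nu):=I(\mu,\mu)-I(\mu,\nu)$ on $\cA_N$, with $N:=C_0+1$. The resulting $\mu$ satisfies $\dbE^\mu\cE<N$ by Lemma \ref{lem:bound}. For any $\nu\in\cA$, the mixture $(1-\e)\mu+\e\nu$ thus lies in $\cA_N$ when $\e>0$ is small. As $I(\mu,\cdot)$ is affine, $I(\mu,\mu)\le I(\mu,\nu)$.
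\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm}]
Choose an equilibrium driver $\mu$ such that
\begin{equation}\label{eq:two}
 \dbE^\mu\int_0^T\theta_t^2\,dt<\infty\qquad\text{and}\qquad s_t\in\Sigma^2\quad dt\otimes\mu\text{-a.e.}
\end{equation}
If $q\ge2$ and $\Sigma^2$ is an interval, any equilibrium driver will do. In general, Propositions \ref{prop:wage} and \ref{prop:pure} below provide one.

Set $\eta_t:=\sqrt{s_t}$ if this number is in $\Sigma$, and $\eta_t:=-\sqrt{s_t}$ otherwise. With an independent Brownian motion $B$, define
\[
 W_t:=\int_0^t\one_{\{\eta_r\ne0\}}\eta_r^{-1}dX_r+\int_0^t\one_{\{\eta_r=0\}}dB_r .
\]
By L\'evy's theorem $W$ is a Brownian motion, and $X=X_0+\int\eta\,dW$. Let $p$ be the law of $(W,Y^\mu)$, so that $b^p=b^\mu$ and $\alpha^p=\alpha^\mu$. Since $\int_0^t\eta_rdr=\langle W,Y^\mu\rangle_t$, the process $\eta$ is adapted to $(W,Y^\mu)$. Hence so are $X$, then $\Theta=X-Y^\mu-\int b^\mu(r,Y^\mu_r)dr$, and then $\theta$. This defines $(p,\widehat\theta)\in\cW(p)$, with reward $-I(\mu,\mu)$.

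Let $(\dbP,\theta)\in\cW(p)$. If $\dbE^\dbP\int_0^T|\theta_t|^qdt=\infty$, its reward is $-\infty$. Otherwise the law $\nu$ of $(Y_0+\int\eta\,dW,\int\theta\,dt)$ is a driver, and the reward is $-I(\mu,\nu)\le-I(\mu,\mu)$.
\end{proof}

\section{Remaining cases: subquadratic cost and nonconvex constraint}\label{sec:compl}

It remains to secure \eqref{eq:two} in general. Fix an equilibrium driver $\mu$. We write $Y,b,\alpha,\Gamma$ for $Y^\mu,b^\mu,\alpha^\mu,\Gamma^\mu$, and allow constants to depend on $\mu$.

\subsection{Wage: square integrability}

\begin{proposition}\label{prop:wage}
Every equilibrium driver satisfies $\dbE^\mu\int_0^T\theta_t^2dt<\infty$.
\end{proposition}

\begin{proof}
We first show that $\cE$ has all moments, by an argument of Garsia's type \cite{Gar73}. Apply \eqref{eq:stop} with $\tau=t$ on an event of $\cF_t$ and $\tau=T$ elsewhere. Together with \eqref{eq:gron}, this gives
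\[
 \dbE_t\int_t^T|\theta_r|^qdr\le C\Big(1+\|X\|_t^q+\Big(\int_0^t|\theta_r|dr\Big)^q\Big).
\]
For $\lambda>0$ put $A_t:=n\wedge\int_0^te^{-\lambda r}|\theta_r|^qdr$. On $\{A_t<n\}$, H\"older's inequality bounds the last term above by $C\lambda^{1-q}e^{\lambda t}A_t$. Hence
\[
 \dbE_t[A_T-A_t]\le C(1+\|X\|_t^q)+C\lambda^{1-q}A_t,
\]
with $C$ independent of $n$ and $\lambda$. For $k\ge2$ we have $A_T^k=k(k-1)\int_0^T(A_T-A_t)A_t^{k-2}dA_t$, and so
\[
 \dbE A_T^k\le Ck\,\dbE\big[(1+\|X\|^q)A_T^{k-1}\big]+Ck\lambda^{1-q}\,\dbE A_T^k .
\]
Choose $\lambda$ large enough to absorb the last term, apply H\"older's inequality, and let $n\to\infty$. It follows that $\Xi:=1+\|X\|^q+\cE$ has all moments.

Next replace $\theta$ by $(1-g)\theta$, where $g$ is an adapted $\{0,1\}$-valued process. The paths $Y$ and $\beta$ move by at most $C\int_0^Tg_t|\theta_t|dt$. By convexity and growth, $|U(y)-U(y')|\le C(1+|y|+|y'|)^{q-1}|y-y'|$. So $\Gamma$ increases by at most
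\[
 \int_0^Tg_t\Big(C(1+|\theta_t|)\,\Xi-|\theta_t|^q/C\Big)dt .
\]
By optimality this has nonnegative mean for every $g$. Thus $|\theta_t|^q\le C(1+|\theta_t|)\dbE_t\Xi$ a.e., whence $|\theta_t|\le C(\dbE_t\Xi)^{1/(q-1)}$. The claim follows from Jensen's inequality.
\end{proof}

\subsection{Volatility: purification}

Call a driver \emph{pure} if $s_t\in\{\us,\os\}$ a.e. Since $\us,\os\in\Sigma^2$, the following result completes \eqref{eq:two}.

\begin{proposition}\label{prop:pure}
There exists a pure equilibrium driver.
\end{proposition}

Let $\cO$ be the set of minimizers of $I(\mu,\cdot)$ on $\cA$. It is convex, and it is compact by \eqref{eq:growth} and Lemma \ref{lem:compact}. For $\nu\in\cA$, define
\[
 \pi(\nu):=dt\,\nu(Y_t\in dy),\qquad L(\nu):=\dbE^\nu\int_0^TU(\theta_t)dt .
\]
The map $\pi$ is affine and continuous, and $\pi(\nu)$ determines the law of every $Y_t$. We show that optimality can be read from $\pi$ and $L$, and that a driver which is not pure can be split.

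\begin{lemma}\label{lem:marg}
If $\nu\in\cO$, $\nu'\in\cA$, $\pi(\nu')=\pi(\nu)$ and $L(\nu')\le L(\nu)$, then $\nu'\in\cO$.
\end{lemma}

\begin{proof}
Let $v(t,y)$ be the infimum of the expected cost over drivers on $[t,T]$ started from $y$. Then $-C\le v\le C(1+|y|^q)$, so nearly optimal drivers have $\dbE\cE$ locally bounded in $y$. Such a driver can be shifted to a neighbouring $(t,y)$, and then truncated or prolonged with $\theta=0$. By Gr\"onwall's and H\"older's inequalities, its cost increases by at most $o(1)$, uniformly. Thus $v$ is continuous.

We have the usual dynamic programming inequality. Indeed, conditionally on $\cF_t$, a competitor for $v(t,Y_t)$ is obtained by following any driver up to time $t'>t$, and then a nearly optimal one, chosen from a countable family according to $Y_{t'}$. Hence
\[
 Q_t:=\beta_tv(t,Y_t)+\int_0^t\beta_r(U(\theta_r)-1)dr
\]
is a continuous submartingale under every driver, with integrable supremum and $Q_T=\Gamma$. Let $A$ be its increasing part. Then $\dbE\Gamma=\dbE v(0,Y_0)+\dbE A_T$. So a driver is optimal if and only if $Y_0$ a.s.\ minimizes $v(0,\cdot)$ on $K$ and $A_T=0$. Integration by parts gives
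\[
 \dbE\int_0^T\beta_t^{-1}dA_t=\dbE\Big[U(Y_T)-v(0,Y_0)+\int_0^T\big(U(\theta_t)-1-(\alpha v)(t,Y_t)\big)dt\Big].
\]
The right side is $L$ plus a function of $\pi$. It vanishes under $\nu$, so it is nonpositive under $\nu'$. Therefore $A_T=0$ under $\nu'$ as well.
\end{proof}

\begin{lemma}\label{lem:split}
If $\nu\in\cA$ is not pure, there are $\nu^\pm\in\cA$ with $\pi(\nu^+)\ne\pi(\nu^-)$ whose average $\nu'$ satisfies $\pi(\nu')=\pi(\nu)$ and $L(\nu')\le L(\nu)$.
\end{lemma}

The proof uses three classical results.
\begin{itemize}
\item \emph{Mimicking} \cite[Corollary 3.7]{BS13}. Let $Y$ be an It\^o process whose drift $\gamma_t$ and variance rate $s_t$ are $dt\otimes\dbP$-integrable. Then the SDE with drift $\dbE[\gamma_t|Y_t=y]$ and variance rate $\dbE[s_t|Y_t=y]$ has a weak solution with the same marginals as $Y$.
\item \emph{Monotone equations} \cite[Chapter 2]{Lio69}. Let $\mathcal B_t:H^1(\dbR)\to H^{-1}(\dbR)$ be measurable in $t$ and uniformly Lipschitz, with $\mathcal B_\cdot0\in L^2(0,T;H^{-1})$. Suppose that, for some $c>0$,
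\[
 \langle\mathcal B_tV-\mathcal B_tV',V-V'\rangle\ge c\|V-V'\|_{H^1}^2-C\|V-V'\|_{L^2}^2 .
\]
Then $\partial_tV+\mathcal B_tV=0$, $V(0)=0$, has a unique solution in $L^2(0,T;H^1)$.
\item \emph{Krylov's theorem} \cite[Chapter 2]{Kry80}. A scalar SDE with bounded Borel coefficients and variance rate bounded away from $0$ has a weak solution for any initial law. Its marginals have a density in $L^2((0,T)\times\dbR)$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:split}]
By mimicking, we may replace $Y$ by a process with the same marginals, drift $\gamma(t,Y_t)$ and variance rate $s(t,Y_t)\in[\us,\os]$. Put $\theta(t,y):=-\gamma(t,y)-b(t,y)$ and $m:=\min(s-\us,\os-s)$. By Jensen's inequality,
\[
 \dbE\int_0^TU(\theta(t,Y_t))dt\le L(\nu),\qquad \delta:=\dbE\int_0^Tm(t,Y_t)dt>0 .
\]
Below, $\iint$ denotes the integral over $(0,T)\times\dbR$.

\medskip\noindent\emph{Step 1: regularization.}
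For $\e\in(0,1]$ and an independent Brownian motion $B$, let
\[
 Y^\e_t:=Y_t-\int_0^t(\gamma\one_{\{|\gamma|>1/\e\}})(r,Y_r)dr+\e B_{1+t}.
\]
Then $\dbE\|Y^\e-Y\|\to0$ as $\e\to0$, and $Y_t^\e$ has a bounded density $\rho(t,\cdot)$. Let $S,G,D,\vartheta$ be the conditional means, given $Y^\e_t=y$, of
\[
 s+\e^2,\qquad\gamma\one_{\{|\gamma|\le1/\e\}},\qquad m,\qquad\theta,
\]
evaluated at $(t,Y_t)$. We omit the index $\e$. We have $S\pm D\in[\us+\e^2,\os+\e^2]$ and $\iint D\rho=\delta$. The distribution function $F$ of $Y^\e_t$ satisfies $\partial_tF=\frac12\partial_y(S\rho)-G\rho$. Test this equation with $F-F_*$, where $F_*$ is a fixed smooth distribution function with compactly supported derivative. We obtain
\begin{equation}\label{eq:L2}
 \iint S\rho^2\le\|F(0)-F_*\|_{L^2}^2+\iint S\rho F_*'+2\iint|G|\rho\le C_1,
\end{equation}
with $C_1$ independent of $\e$. Fix $\ell>C_1/\delta$.

\medskip\noindent\emph{Step 2: splitting.}
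Let $V\in L^2(0,T;H^1)$ solve
\begin{equation}\label{eq:V}
 \partial_tV=\tfrac12\partial_y(Su+e)-Gu,\quad V(0)=0,\qquad u:=\partial_yV,\quad e:=D\min\{(\rho-|u|)^+,\ell\}.
\end{equation}
This is a monotone equation, because $G$ is bounded and $u\mapsto Su+e$ is Lipschitz with slope at least $S-D\ge\e^2$. Put $\rho^\pm:=\rho\pm u$. Since $0\le e\le D|\rho^\pm|$, we can write $S\rho^\pm\pm e=S^\pm\rho^\pm$ with $|S^\pm-S|\le D$. So $F\pm V$ solves the linear equation
\[
 \partial_tf=\tfrac12\partial_y(S^\pm\partial_yf)-G\,\partial_yf,\qquad f(0)=F(0).
\]
By Krylov's theorem there is a diffusion $Z^\pm$ with drift $G$, variance rate $S^\pm$ and the initial law of $Y^\e$. Its distribution function solves the same equation and differs from $F\pm V$ by an element of $L^2(0,T;H^1)$. By uniqueness, the two coincide. Thus $\rho^\pm$ is the density of $Z^\pm$. In particular $|u|\le\rho$ and $|V|\le1$.

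\medskip\noindent\emph{Step 3: the limit.}
Let $X^\pm:=Z^\pm-\int G(t,Z^\pm_t)dt$ and $\Theta^\pm:=\int\vartheta(t,Z^\pm_t)dt$. Since $\rho^++\rho^-=2\rho$, Jensen's inequality gives
\[
 \frac12\sum_\pm\dbE\int_0^TU(\vartheta(t,Z_t^\pm))dt=\iint U(\vartheta)\rho\le L(\nu).
\]
As in Lemma \ref{lem:compact}, the laws of $(X^\pm,\Theta^\pm)$ converge along a sequence $\e\to0$ to drivers $\nu^\pm$, and their average satisfies $L(\nu')\le L(\nu)$. By Gr\"onwall's inequality,
\[
 \dbE\|Z^\pm-Y^\mu(X^\pm,\Theta^\pm)\|\le C\iint|G+\vartheta+b|\rho\le C\,\dbE\int_0^T\Big((|\gamma|\one_{\{|\gamma|>1/\e\}})(t,Y_t)+|Y^\e_t-Y_t|\Big)dt\to0 .
\]
Hence $Z^\pm$ converges in law to the state process under $\nu^\pm$, and $\pi(\nu')=\pi(\nu)$.

\medskip\noindent\emph{Step 4: the two limits differ.}
Suppose that $\pi(\nu^+)=\pi(\nu^-)$. Then $u\to0$ in distributions and $V\to0$ a.e. For smooth compactly supported $\phi$, Jensen's inequality gives
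\[
 \limsup\iint|S-\phi|\rho\le\int|s-\phi|\,d\pi(\nu),\qquad\limsup\iint|G-\phi|\rho\le\int|\gamma-\phi|\,d\pi(\nu).
\]
Each right side is arbitrarily small for a suitable $\phi$. Recall that $|u|\le\rho$ and $|V|\le1$, and note that $\iint\phi uV=-\frac12\iint V^2\partial_y\phi\to0$. With $\psi(y):=\sqrt{1+y^2}$, we deduce
\begin{equation}\label{eq:vanish}
 \iint\psi''Su\to0,\qquad\iint\psi'Gu\to0,\qquad\iint GuV\to0 .
\end{equation}
By It\^o's formula,
\[
 \dbE\psi(Z_T^+)-\dbE\psi(Z_T^-)=\iint\psi''(Su+e)+2\iint\psi'Gu .
\]
The left side tends to $0$, because $\rho^\pm\le2\rho$ makes $Z^\pm_T$ uniformly integrable. So $\iint\psi''e\to0$. Since $\psi''>0$, $0\le e\le C\rho$ and the measures $\rho$ are tight, we get $\iint e\to0$.

Now test \eqref{eq:V} with $V$. Using \eqref{eq:vanish} and $e\le\ell S$, we find
\[
 \iint Su^2\le\iint e|u|+o(1)\le\frac12\iint Su^2+\frac\ell2\iint e+o(1).
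\]
Thus $\iint Su^2\to0$. The Cauchy--Schwarz inequality on bounded sets, together with $|u|\le\rho$ and tightness, yields $\iint S|u|\to0$. Finally, $D\rho\le e+S|u|+S\rho\one_{\{\rho>\ell\}}$. Integrating and using \eqref{eq:L2}, we obtain $\delta\le C_1/\ell$ in the limit. This contradicts the choice of $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
Let $\nu\in\cO$ be a driver which is not pure, and split it by Lemma \ref{lem:split}. By Lemma \ref{lem:marg}, the average of $\nu^+$ and $\nu^-$ lies in $\cO$. As the cost is affine, both lie in $\cO$. So $\pi(\nu)$ is not an extreme point of the compact convex metrizable set $\pi(\cO)$.

By Choquet's theorem \cite{Phe01}, every point of such a set is the barycentre of a probability measure on its extreme points. Apply this to $\pi(\mu)$, and lift the measure to $\cO$ by a Borel section of $\pi$. Its barycentre $\widehat\mu\in\cO$ is a mixture of pure drivers, and $\pi(\widehat\mu)=\pi(\mu)$. Under every driver, $\langle X\rangle$ is the a.s.\ limit of the same dyadic sums, so $\widehat\mu$ is pure.

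Since $\pi(\widehat\mu)=\pi(\mu)$, the process $Y^\mu$ also solves \eqref{eq:MKV} for $\widehat\mu$, with the same marginals. Hence $I(\widehat\mu,\cdot)=I(\mu,\cdot)$, and $\widehat\mu$ is an equilibrium driver.
\end{proof}

\end{document}
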